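\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DF}{D_{\mathrm F}}
\newcommand{\Dc}{D_{\mathrm c}}
\newcommand{\ip}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Weak noise and charge diffusion]{Weak noise and charge diffusion\\ in neutral lattice gases}
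\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-reversible, non-gradient lattice gases on $\ZZ$ which conserve charge, particle number and momentum, at charge neutrality. A noise of strength $\gamma$ relaxes number and momentum at rates $\gamma_e,\gamma_p$. McCulloch, Vasseur and Gopalakrishnan predicted that the charge diffusion constant is the sum $\DF+\Dc$ of a Fickian and a convective part at $\gamma=0$, but tends to
$$
\DF+\Dc\sqrt{\gamma_e/\gamma_p}
$$
as $\gamma\to0$. We prove the first statement, and we prove the square root law on the time scales $\gamma^{-1}\ll t\ll\gamma^{-2}$. On longer scales the law is false: the true diffusion constant stays strictly below it. This constant is discontinuous at $\gamma=0$ whenever $\gamma_e\le\gamma_p$, and it is infinite if the noise conserves momentum.
\end{abstract}

\maketitle

A one dimensional fluid at charge neutrality is described on large scales by an energy (or particle number) $e$, a momentum $p$ and a charge $q$. When the conservation of $e$ and $p$ is weakly broken these fields obey, up to thermal noise terms, the equations
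\begin{equation}\label{eq:hydro}
\partial_te+v\partial_xp=-\gamma_ee,\qquad
\partial_tp+v\partial_xe=-\gamma_pp,\qquad
\partial_tq+av\,\partial_x(pq)=\DF\,\partial_x^2q .
\end{equation}
Charge conjugation forbids a linear coupling of $q$ to sound, so the charge diffuses. Sound waves still push it back and forth through the term $pq$, and this adds a convective part $\Dc=a^2v/2$ to the Fickian constant $\DF$.

McCulloch, Vasseur and Gopalakrishnan~\cite{MVG} derived three predictions from~\eqref{eq:hydro} and tested them on a stochastic gas. Without damping the diffusion constant should be $\DF+\Dc$. If $\gamma_p=0<\gamma_e$ it should be infinite. If both rates tend to zero with a fixed ratio it should converge to
\begin{equation}\label{eq:law}
\DF+\Dc\sqrt{\gamma_e/\gamma_p}.
\end{equation}
They call this discontinuity \emph{hydrodynamic recoupling}. It matters in practice, since transport coefficients are often computed by adding a weak noise and extrapolating to zero; see also~\cite{SCGC}. A similar jump had been predicted for integrable spin chains in~\cite{DGVW}.

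The obstacle to a proof for a microscopic model is that the undamped dynamics is strongly asymmetric. No sector condition holds, and the sound modes are expected to be superdiffusive. The usual bound on the Green--Kubo formula by the symmetric part of the generator diverges like $\lambda^{-1/2}$ at frequency $\lambda$, so it does not even show that the charge is diffusive.

Diffusion by convection was studied by Medenjak, De~Nardis and Yoshimura~\cite{MDY}, and for neutral fluids in~\cite{GMV}. Doyon~\cite{Doyon} obtained lower bounds on diffusion constants by projecting the current on products of conserved quantities. Exact formulas are known for some solvable cellular automata~\cite{MKP}. We know of no rigorous result on the weak damping limit~\eqref{eq:law}.

Here we decide the three predictions for a class of finite range lattice gases with product invariant measures. As in the gas simulated in~\cite{MVG}, the charge is attached to carriers whose number plays the role of $e$. We assume no gradient condition, and the jump rates of the carriers may depend on the charges. Let $D(\lambda,\gamma)$ be the diffusivity on the time scale $1/\lambda$ in the presence of a noise of strength $\gamma$, so that $\gamma_e,\gamma_p$ are proportional to $\gamma$. Theorem~\ref{th:window} states that
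$$
D(\lambda,\gamma)=\DF+\Dc\sqrt{\frac{\lambda+\gamma_e}{\lambda+\gamma_p}}+o(1)\qquad\text{for }\gamma^2\ll\lambda\ll1 .
$$
This gives the predicted value at $\gamma=0$, and it gives~\eqref{eq:law} for $\gamma^2\ll\lambda\ll\gamma$. The simulations in~\cite{MVG} use rates of order $10^{-2}$ and times up to $10^3$, which is compatible with this window. The true diffusion constant $D_\gamma=D(0^+,\gamma)$ behaves differently. With $\rho=\gamma_e/\gamma_p$, Theorem~\ref{th:dc} states that
$$
\DF+\Dc\sqrt\rho-C\rho\le\liminf_{\gamma\to0}D_\gamma\le\limsup_{\gamma\to0}D_\gamma<\DF+\Dc\sqrt\rho .
$$
So the discontinuity and its dependence on $\rho$ are real, and~\eqref{eq:law} is correct to first order in $\sqrt\rho$, but~\eqref{eq:law} fails for every fixed $\rho>0$. In particular there is a jump on the line $\gamma_e=\gamma_p$, where continuity was predicted. Theorem~\ref{th:super} confirms the divergence for $\gamma_p=0$. We do not prove that $D_\gamma$ converges as $\gamma\to0$, and we do not find the exact exponent of the divergence.

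The correction to~\eqref{eq:law} has a simple origin. The noise drives the number of carriers towards a value which depends on $q^2$. The resulting pressure moves the fluid, and the charge current acquires a term cubic in $q$, of range $1/\gamma$. This term is absent from~\eqref{eq:hydro}, and its contribution is of order one after a time $\gamma^{-2}$.

\bigskip
\textbf{Plan.} Sec.~\ref{sec:model} describes the models. In Sec.~\ref{sec:res} we reduce the computation of $D(\lambda,\gamma)$ to an approximate resolvent equation. The local part of this equation is solved in Sec.~\ref{sec:fick}, and Sec.~\ref{sec:est} contains the bounds needed for its long range part. The three theorems are proved in Secs.~\ref{sec:window}, \ref{sec:dc} and~\ref{sec:super}.

\bigskip
\textbf{Notations.} The constants in $\lesssim$ and $O(\cdot)$ may depend on the model and on fixed local functions. Unless we say otherwise they do not depend on $\lambda,\gamma$, which are small. A function is local if it depends on finitely many sites, $\tau_xf$ is its translate by $x$, and $\Gamma_f=\sum_x\tau_xf$. Such formal sums are used only through their increments under local changes, or in covariances with local functions. We set $\sgn0=0$.

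\section{Charged lattice gases}\label{sec:model}

Fix a finite set $M$ with an involution $\omega\mapsto\bar\omega$ and a strictly positive probability $\pi$. Fix also a non-constant function $m:M\to\{1,2,\dots\}$ and a function $p$ on $M$ with values in a multiple of $\ZZ$. We assume that $\pi$ and $m$ are invariant under the involution, that $p(\bar\omega)=-p(\omega)$ and that $\pi(p^2)=1$.

The state $\eta_x$ of a site $x\in\ZZ$ consists of some $\omega\in M$ and of an ordered list of $m(\omega)$ signs, the charges of its carriers. Their sum is $q$. We write $q_x=q(\eta_x)$ and so on. Let $\nu$ be the product measure under which $\omega$ has law $\pi$ and the signs are independent and fair. Put
$$
\chi=\nu(q^2)=\nu(m),\qquad e=(m-\chi)/\sqrt{\Var m},\qquad a=\sqrt{\Var m}/\chi .
$$
Let $\nu_\theta$ be the product measure whose marginal is tilted by $\exp(\theta_qq+\theta_mm+\theta_pp)$. Charge conjugation flips all signs, and the words \emph{odd} and \emph{even}, applied to functions of $\eta$, refer to it. The reflection $R$ maps $x$ to $-x$ and $\omega$ to $\bar\omega$, and reverses each list.

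\begin{definition}
Let $q\in\cN\subset\{q,m,p\}$. A \emph{gas conserving $\cN$} is a generator $L=\sum_xL_x$, where the $L_x$ are the translates of $L_0f(\eta)=\sum_{\eta'}c(\eta,\eta')(f(\eta')-f(\eta))$, such that for some finite interval $I\ni0$:
\begin{itemize}
\item[i)] the jumps of $L_0$ and their rates involve only the sites in $I$, and preserve the totals $\sum_{x\in I}n_x$, $n\in\cN$;
\item[ii)] the rates are invariant under charge conjugation and under reflection about the centre of $I$;
\item[iii)] $\nu$ is invariant for $L$.
\end{itemize}
The gas is \emph{irreducible} if, on every long enough interval $W$, any two configurations with the same totals are joined by jumps or reversed jumps of the $L_x$ with $x+I\subset W$.
\end{definition}

The adjoint $L^*$ is the gas with rates $c^*(\eta,\eta')=c(\eta',\eta)\nu(\eta')/\nu(\eta)$. The currents and the Dirichlet form are
$$
j_n=L_0\sum_xx\,n_x,\qquad \cE_L(F)=\frac12\,\nu\Big[\sum_{\eta'}c(\eta,\eta')(F(\eta')-F(\eta))^2\Big].
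$$

\begin{definition}
A \emph{fluid} is an irreducible gas $L$ conserving $q,m,p$ such that
\begin{equation}\label{eq:carried}
\nu_\theta(j_q)=\tanh(\theta_q)\,\nu_\theta(j_m)\quad\text{for all }\theta,
\end{equation}
and such that the sound speed $v=\partial_{\theta_p}\nu_\theta(j_e)|_{\theta=0}$ is not zero. A \emph{noise} for $L$ is a gas $K$ conserving $q$, with $c=c^*$, such that $L+K$ is irreducible as a gas conserving $q$.
\end{definition}

Since $\tanh\theta_q$ is the mean charge of a carrier, \eqref{eq:carried} says that on the Euler scale the charge moves with the carriers. Replacing $p$ by $-p$ if necessary, we take $v>0$. Given a fluid and a noise we set
$$
L_\gamma=L+\gamma K,\qquad \kappa_n=\cE_K(\Gamma_n),\qquad\gamma_n=\gamma\kappa_n\quad(n=e,p),\qquad\Dc=a^2v/2 .
$$
The symbol $L_0$ always denotes the local term of $L$. Irreducibility gives $\kappa_e,\kappa_p>0$. For the stationary process generated by $L_\gamma$ we define
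$$
D(\lambda,\gamma)=\frac{\lambda^2}{2\chi}\int_0^\infty e^{-\lambda t}\sum_xx^2\,\mathbb E_\nu[q_x(t)q_0(0)]\,\dd t .
$$

\begin{remark}
Here is an example. Each site holds one carrier at rest, at most one right mover and at most one left mover, and $p$ is proportional to the difference of the last two numbers. The movers perform totally asymmetric exclusion processes with a common density different from $1/2$, and their jumps keep the order of the charges along the line. Consecutive charges are exchanged at rate one. This is a fluid, and it remains one if we add any gas with $c=c^*$ conserving $q,m,p$. For $K$ take a positive combination of the three dynamics which resample two adjacent sites given the totals of $q$, of $(q,m)$ and of $(q,p)$. Every ratio $\gamma_e/\gamma_p\in(0,\infty)$ is obtained in this way.
\end{remark}

For local functions let $\ip{f,g}=\sum_x\Cov_\nu(f,\tau_xg)$. Fix an orthonormal basis of the centred functions of one site which contains $\chi^{-1/2}q$. A \emph{monomial} of degree $k$ is a product of $k$ basis functions at distinct sites. Monomials modulo translation are orthonormal for $\ip{\cdot,\cdot}$. Let $\cP_k$ be the span of those of degree at least $k$.

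Call $\theta$ admissible if $\theta_n=0$ for $n\notin\cN$. Let $\cC^\cN$ be the space of local $g$ with $\nu_\theta(g)=0$ for all admissible $\theta$. We abbreviate $\cC=\cC^{\{q,m,p\}}$ and $\cC^q=\cC^{\{q\}}$. Let $\Pi_W$ be the conditional expectation given the configuration outside $W$ and the totals of $\cN$ in $W$. By uniqueness of Laplace transforms, a function of the sites in $W$ lies in $\cC^\cN$ if and only if $\Pi_Wg=0$. For an irreducible gas, the Poincar\'e inequality on a finite connected graph gives
\begin{equation}\label{eq:coercive}
\|(1-\Pi_W)F\|_{L^2(\nu)}^2\le C_W\,\cE_L(F)
\end{equation}
for every formal sum $F$ with translation covariant increments. The reverse inequality holds, with another constant, for any gas with $I\subset W$.

\begin{lemma}\label{lem:potential}
Every gas has a centred local \emph{potential} $h$ such that, for admissible $\theta$ and local $f$,
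\begin{equation}\label{eq:potential}
\nu_\theta(L_0f)=\nu_\theta((\tau_1h-h)f),\qquad\nu_\theta(Lf)=0,\qquad\nu_\theta(j_n)=\partial_{\theta_n}\nu_\theta(h)\quad(n\in\cN).
\end{equation}
For a fluid, $\nu_\theta(h)$ depends only on $\theta_p$ and $\theta_m+\log\cosh\theta_q$, that is, on the law of $\omega$.
\end{lemma}

\begin{proof}
We have $\nu_\theta(L_0f)=\nu_\theta(gf)$ with $g=\sum_{\eta'}(c^*-c)(\cdot,\eta')$. This function does not depend on $\theta$, because the jumps preserve the totals. Invariance of $\nu$ means that $\ip{g,f}=0$ for all $f$. Expanding in monomials, we see that this is equivalent to $g=\tau_1h-h$ with $h$ local. The second identity follows by telescoping. The third follows by taking $f=\sum_xxn_x$ over a large interval and summing by parts. Finally~\eqref{eq:carried} now reads $(\partial_{\theta_q}-\tanh\theta_q\,\partial_{\theta_m})\nu_\theta(h)=0$.
\end{proof}

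\begin{lemma}\label{lem:algebra}
If $g$ is local and centred and $\ip{g,n}=0$ for all $n\in\cN$, then $g\in\cC^\cN+\cP_2$. Moreover every centred local $g$ satisfies
\begin{equation}\label{eq:reduce}
g\in\chi^{-1}\ip{g,q}\,q_0+\RR\,q_0q_1+\cC^q+\cP_3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ be a centred function of one site with $\ip{\alpha,\cC^\cN}=0$. Testing against $(1-\Pi_W)\sum_{x\in W}\alpha_x$ shows that $\sum_{x\in W}\alpha_x$ is a function of the totals, for every $W$. The conserved quantities are lattice valued, so the linear relations between their values are spanned by integer ones. Hence $\alpha$ is an affine combination of them. By duality in finite dimension, some element of $\cC^\cN$ has the same degree one part as $g$, modulo translations. Differences of translates lie in $\cC^\cN$, and the first claim follows.

For~\eqref{eq:reduce} it remains to treat a monomial of degree two. Its two sites can be moved freely modulo $\cC^q$. If both factors are multiples of $q$ we are done. Otherwise we move them far apart and apply the first claim to a factor orthogonal to $q$.
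\end{proof}

\section{The resolvent estimate}\label{sec:res}

Let $\cD$ be the space of odd local $f$ with $Rf=-f$, and $\cH$ its completion for $\ip{\cdot,\cdot}$. We identify a function with its translates. The semigroup of a gas is a strongly continuous contraction semigroup on $\cH$, with core $\cD$, and its adjoint is the semigroup of $L^*$. Moreover $-\ip{f,Lf}=\cE_L(\Gamma_f)$. These facts are standard~\cite{Liggett,Spohn}. They hold because $\ip{f,f}=\lim\ell^{-1}\Var(\sum_{x=1}^\ell\tau_xf)$, and because finite volume evolutions of a local function converge faster than exponentially in the volume.

Write $\cE_\gamma=\cE_L+\gamma\cE_K$, $G=(\lambda-L_\gamma)^{-1}$ and
$$
\|f\|_1^2=\lambda\ip{f,f}+\cE_\gamma(\Gamma_f),\qquad\|r\|_{-1}=\sup\{\ip{r,f}:f\in\cD,\ \|f\|_1\le1\}.
$$
We use $\|r\|_{-1}$ also for functions $r$ without symmetry. It vanishes on even functions and on $q_0$. Let $P=\sum_xxq_x$, and let $J,J^*$ be the charge currents of $L_\gamma,L_\gamma^*$.

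The first bound below is the resolvent form of the forward--backward martingale estimate, see~\cite[Chap.~2]{KLO} and~\cite[Lemma~2]{GuJ}. It is uniform in the antisymmetric part of the generator, and for this reason we will need no information on the broadening of the sound peaks.

\begin{lemma}\label{lem:res}
For $r,r'\in\cH$ and $f$ in the domain of $L_\gamma$,
\begin{equation}\label{eq:res}
|\ip{r',Gr}|\le\|r'\|_{-1}\ip{r,Gr}^{1/2}\le\|r'\|_{-1}\|r\|_{-1},\qquad
\ip{r,f}^2\le\ip{r,Gr}\,\|(\lambda-L_\gamma)f\|_{-1}^2 .
\end{equation}
If $u,u^*$ are in the domains of $L_\gamma,L_\gamma^*$, and $r=J+(L_\gamma-\lambda)u$, $r^*=J^*+(L_\gamma^*-\lambda)u^*$, then
\begin{equation}\label{eq:identity}
\chi D(\lambda,\gamma)=\cE_\gamma(P+\Gamma_u)+\lambda\ip{u,u}+\ip{u-u^*,r}-\ip{r^*,Gr}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|Gr\|_1^2=\ip{r,Gr}=\|G^*r\|_1^2$ and $\ip{r,f}=\ip{G^*r,(\lambda-L_\gamma)f}$. This gives~\eqref{eq:res}.

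The function $t\mapsto\sum_xx^2\,\mathbb E_\nu[q_x(t)q_0(0)]$ vanishes at zero, with derivative $2\cE_\gamma(P)$. After two summations by parts its second derivative is $-2\ip{J^*,e^{tL_\gamma}J}$. We obtain the Green--Kubo formula
\begin{equation}\label{eq:GK}
\chi D(\lambda,\gamma)=\cE_\gamma(P)-\ip{J^*,GJ}.
\end{equation}
Since $GJ=u+Gr$, we have $\ip{J^*,GJ}=\ip{J^*,u}+\ip{u^*,r}+\ip{r^*,Gr}$. On the other hand
$$
\cE_\gamma(P+\Gamma_u)+\lambda\ip{u,u}=\cE_\gamma(P)-\ip{J+J^*,u}+\ip{u,J-r}.
$$
Combining the last three identities gives~\eqref{eq:identity}.
\end{proof}

\section{The Fickian part}\label{sec:fick}

If position is measured by counting carriers, the dipole $P$ is replaced by
$$
Z=\frac1{2\chi}\sum_{x,y}\sgn(x-y)\,q_xm_y .
$$
For a change inside an interval which preserves the totals of $q$ and $m$, the increment of $Z$ is computed by restricting the sum to that interval or to any larger one. In particular $w=L_0Z$ is a local function. Let us show that $w\in\cC$. Insert $Z$ in~\eqref{eq:potential} and centre $q$ and $m$ under $\nu_\theta$. The centred quadratic part is translation invariant and does not contribute. The linear parts give
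$$
\chi\,\nu_\theta(w)=\nu_\theta(m)\nu_\theta(j_q)-\nu_\theta(q)\nu_\theta(j_m),
$$
which vanishes by~\eqref{eq:carried}.

Let $\cH_+$ be the completion of $\cD$ for $\|f\|_+^2=\cE_L(\Gamma_f)$, and $\cH_-$ its dual, with norm $\|\cdot\|_-\ge\|\cdot\|_{-1}$. By~\eqref{eq:coercive}, elements of $\cC$ define elements of $\cH_-$. This applies to $w$ and to $Lf$, $f\in\cD$. We want to solve $w+Lf\approx0$ in $\cH_-$. The first step is a sector condition, in the sense of Varadhan~\cite{Varadhan}, for the difference of two gases.

\begin{lemma}\label{lem:sector}
Let $L,L'$ be gases conserving $\cN$ whose potentials satisfy $h-h'\in\cC^\cN$. Then for some interval $W$ and all local $f,f'$,
$$
|\ip{f',(L-L')f}|\lesssim\|(1-\Pi_W)\Gamma_f\|_{L^2(\nu)}\,\|(1-\Pi_W)\Gamma_{f'}\|_{L^2(\nu)} .
$$
\end{lemma}

\begin{proof}
Let $g=h-h'$ depend on the sites in $U$. Put $B_0f=g\,(f-\Pi_Uf)$, let $B_x$ be its translates, and set $V_0=L_0-L_0'-B_1+B_0$. The sum of the translates of $V_0$ acts on local functions as $L-L'$. For $W$ large we have $V_0\Pi_W=0$. Also $\Pi_WL_0f=\Pi_W((\tau_1h-h)f)$ by~\eqref{eq:potential}, and $\Pi_WB_0f=\Pi_W(gf)$ because $\Pi_Ug=0$. Hence $\Pi_WV_0=0$. The claim follows from $\ip{f',(L-L')f}=\nu(\Gamma_{f'}V_0\Gamma_f)$, since $V_0$ is bounded.
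\end{proof}

We will compare $L$ with a gas in which the carriers and the charges evolve independently. The commutation used there is similar to that of time derivative and space shifts in the homogenization of time dependent media~\cite{LOY}.

\begin{lemma}\label{lem:fdt}
For a fluid, $L\cD$ is dense in $\cH_-$. If $f_k\in\cD$ and $\|w+Lf_k\|_-\to0$, then $f_k$ converges in $\cH_+$, and
$$
\DF:=\chi^{-1}\lim_k\cE_L(Z+\Gamma_{f_k})
$$
is positive and independent of the sequence.
\end{lemma}

\begin{proof}
Label the carriers from left to right, giving the label $0$ to the first carrier of site $0$. Let $\sigma_i$ be the charge of carrier $i$. Under $\nu$ the sequences $\sigma$ and $\omega$ are independent. Let $S$ exchange each pair of consecutive charges at rate one. Let $L^\circ$ change $\omega$ into $\omega'$ in $I$, keeping the ordered sequence of charges, at the rate
$$
c^\circ(\omega,\omega')=2^{-\sum_{x\in I}m_x}\sum_{\sigma,\sigma'}c((\omega,\sigma),(\omega',\sigma')).
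$$
Both dynamics have finite range because $m\ge1$. For $L^\circ$, the function $g$ in the proof of Lemma~\ref{lem:potential} is replaced by $\nu(g|\omega)$. So $\hat L=L^\circ+S$ is a gas conserving $q,m,p$, with potential $\nu(h|\omega)$. It is irreducible, since each jump of $L$ is a jump of $L^\circ$ followed by exchanges. By Lemma~\ref{lem:potential}, $h-\nu(h|\omega)\in\cC$.

We first prove that $\hat L\cD$ is dense. Suppose that $U\in\cH_+$ annihilates it, and put $\Lambda(f)=\ip{Sf,U}$. Then $|\Lambda(f)|^2\lesssim\cE_S(\Gamma_f)$. The operators $S$ and $\hat L$ commute, so
$$
\Lambda(\hat Lf)=\ip{\hat LSf,U}=0,\qquad f\in\cD .
$$
Both operators preserve the orthogonal decomposition $\cH=\bigoplus_k\cH^{(k)}$, where $\cH^{(k)}$ is generated by products of $k$ distinct $\sigma_i$ with coefficients depending on $\omega$. On $\cH^{(k)}$ we have $0\le-S\le4k$, as one sees by conditioning on $\omega$. So $\Lambda$ is continuous on $\cH^{(k)}$. Since $\cD$ is a core, $\Lambda(f_t)$ is constant along $f_t=e^{t\hat L}f$, $f\in\cH^{(k)}$. But
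$$
\int_0^\infty|\Lambda(f_t)|^2\dd t\lesssim\int_0^\infty\ip{f_t,-Sf_t}\,\dd t\le\tfrac12\ip{f,f}.
$$
Therefore $\Lambda=0$.

Take $U_k\in\cD$ converging to $U$ in $\cH_+$. We have just shown that $\cE_S(\Gamma_{U_k})\to0$. Thus $(1-T_i)\Gamma_{U_k}\to0$ in $L^2(\nu)$, where $T_i$ exchanges $\sigma_i$ and $\sigma_{i+1}$. For $W=[0,\ell]$ write $\Pi_W=\Pi^\omega\Pi^\sigma$. Here $\Pi^\sigma$ averages over the permutations of the charges in $W$, and $\Pi^\omega$ resamples $\omega$ in $W$ given the totals, at fixed $\sigma$. By~\eqref{eq:coercive}, $(1-\Pi^\omega)\Gamma_{U_k}$ has a limit in $L^2(\nu)$. As $\Pi^\omega$ commutes with every $T_i$, this limit is invariant under all the $T_i$. By the Hewitt--Savage law it depends only on $\omega$. It is odd, so it vanishes. Hence $(1-\Pi_W)\Gamma_{U_k}\to0$ and $U=0$.

Now let $L^s=sL+(1-s)\hat L$, $0\le s\le1$. By~\eqref{eq:coercive} and Lemma~\ref{lem:sector},
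$$
\|L^sf\|_-\gtrsim\|f\|_+,\qquad\|(L-\hat L)f\|_-\lesssim\|f\|_+ ,
$$
uniformly in $s$. If $L^s$ has dense range, so has $L^{s'}=(1+(s'-s)(L-\hat L)(L^s)^{-1})L^s$ whenever $|s'-s|$ is below a fixed constant. After finitely many steps we reach $s=1$. The first inequality also shows that $f_k$ converges in $\cH_+$ to a limit which does not depend on the sequence.

Finally, $\chi Z$ has the same increments as $\sum_ii\sigma_i+\Gamma_{\alpha}$ for a function $\alpha$ of one site. The current of $\sum_ii\sigma_i$ under $S$ is a gradient, so $\sum_ii\sigma_i$ is $\cE_S$-orthogonal to every $\Gamma_f$. Hence $\cE_L(Z+\Gamma_f)\gtrsim\cE_S(\sum_ii\sigma_i)>0$.
\end{proof}

\section{Estimates on cluster sums}\label{sec:est}

In this section and the next two we put
$$
\lambda_e=\lambda+\gamma_e,\qquad\lambda_p=\lambda+\gamma_p,\qquad\eps=\sqrt{\lambda_e\lambda_p}/v .
$$
Note that $\eps$ is comparable to $\lambda+\gamma$. We need to bound products of local functions at distances of order $1/\eps$. We start from a comparison with free particles, of the kind introduced by Landim and Yau~\cite{LY}.

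\begin{lemma}\label{lem:fourier}
Let $\alpha^0,\dots,\alpha^d$ be basis functions, and let $b\in\ell^1(\ZZ^d)$ vanish unless $0,y_1,\dots,y_d$ are distinct. Then, with a constant which depends only on $L$ and $d$,
$$
\Big\|\sum_yb(y)\,\alpha^0_0\alpha^1_{y_1}\cdots\alpha^d_{y_d}\Big\|_{-1}^2\lesssim\int_{[-\pi,\pi]^d}\frac{|\hat b(\xi)|^2}{\lambda+|\xi|^2}\,\dd\xi .
$$
\end{lemma}

\begin{proof}
For $f\in\cD$ and distinct points let $F(y)=\ip{\alpha^0_0\cdots\alpha^d_{y_d},f}$. Then $\sum F^2\lesssim\ip{f,f}$. The swap $T$ of the sites $0$ and $1$ preserves the totals, so $\|\Gamma_f\circ T-\Gamma_f\|^2_{L^2(\nu)}\lesssim\cE_L(\Gamma_f)$ by~\eqref{eq:coercive}. By Parseval's identity this controls the sum of $|F(y)-F(y')|^2$ over the pairs for which $(0,y)$ and $(0,y')$ differ, modulo translation, by a swap of neighbouring sites.

Extend $F$ to $\ZZ^d$ by its value at a nearest point where it is defined. Two configurations of distinct points at bounded distance are joined by a bounded number of swaps. Hence $\lambda\sum F^2+\sum|\nabla F|^2\lesssim\|f\|_1^2$, and we conclude by Plancherel's theorem.
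\end{proof}

Let $g_0,\dots,g_k$ be fixed centred local functions, each given with an interval on which it depends. A \emph{cluster sum} is a function
$$
r=\sum_{y\in\ZZ^k}\psi(y)\,g_0\,\tau_{y_1}g_1\cdots\tau_{y_k}g_k ,
$$
where $\psi$ vanishes unless the shifted intervals are disjoint. It has \emph{order} $\beta$ if, for some fixed $C$,
$$
|\psi(y)|\lesssim\eps^{\beta+k/2}e^{-\eps|y|/C}.
$$
In this case $\|\psi\|_{\ell^2}\lesssim\eps^\beta$ and $\|\psi\|_{\ell^1}\lesssim\eps^{\beta-k/2}$.

\begin{lemma}\label{lem:cluster}
Let $r$ be a cluster sum.
\begin{itemize}
\item[i)] If some $g_i\in\cC$ then $\|r\|_{-1}\lesssim\|\psi\|_{\ell^2}$.
\item[ii)] If some $g_i\in\cC^q$, or if $k=0$, then $\|r\|_{-1}\lesssim\eps^{-1/2}\|\psi\|_{\ell^2}$.
\item[iii)] If $r$ has order $\beta$ then $\|r\|_{-1}\lesssim\eps^{\beta-1}$. This improves to $\eps^{\beta-1/2}$ if $\ip{g_i,q}=0$ for some $i$, and to $\eps^\beta|\log\eps|^{1/2}$ if $k\ge1$ and $g_0\in\cP_3$.
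\end{itemize}
\end{lemma}

\begin{proof}
After translating each term we have $r=g_ir'$, where $r'$ does not depend on the interval $W$ of $g_i$. Each monomial comes from a bounded number of $y$, so $\|r'\|_{L^2(\nu)}$ and $\ip{r,r}^{1/2}$ are $O(\|\psi\|_{\ell^2})$. If $\Pi_Wg_i=0$ then $\ip{r,f}=\nu(g_ir'(1-\Pi_W)\Gamma_f)$. Now~\eqref{eq:coercive} for $L$ gives i). For $L+K$ it gives the bound $\gamma^{-1/2}\|\psi\|_{\ell^2}$ when $g_i\in\cC^q$. The bound $\lambda^{-1/2}\|\psi\|_{\ell^2}$ always holds, and the better of the two gives ii). If $k=0$ we may replace $g_0$ by $(g_0-Rg_0)/2$, which lies in $\cC^q$.

For iii), suppose first that the $g_i$ are monomials of total degree $d+1$. Suppose also that either $d\ge3$, or $d=2$ and all factors are multiples of $q$. We claim that
\begin{equation}\label{eq:count}
\|r\|_{-1}^2\lesssim\eps^{2\beta}\times
\begin{cases}\eps^{-2}&\text{if }d=k,\\ \eps^{-1}&\text{if }d=k+1,\\ |\log\eps|&\text{if }d\ge k+2.\end{cases}
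\end{equation}
We use Lemma~\ref{lem:fourier}. After a unimodular change of variables, $b$ is the product of $\psi$ and of a point mass in the other $d-k$ coordinates. On $|\xi|>\eps$ we bound $|\xi|^{-2}$ by $2(\eps^2+|\xi|^2)^{-1}$ and integrate first over these $d-k$ frequencies. This gives the right side of~\eqref{eq:count}. If $d\ge3$, the region $|\xi|\le\eps$ contributes $O(\|\psi\|^2_{\ell^1}\eps^{d-2})=O(\eps^{2\beta+d-k-2})$, which is acceptable. If $d=2$ we replace $r$ by $(r-Rr)/2$, that is, $b$ by its antisymmetric part. Then $|\hat b(\xi)|\lesssim|\xi|\eps^{\beta-k/2-1}$, and this region contributes $O(\eps^{2\beta-k})$, which is again acceptable. This proves~\eqref{eq:count}, and with it the last assertion of iii).

The other two assertions follow by induction on $k$, starting from ii). Group together the clusters which are within a fixed large distance of each other. The terms where this happens form cluster sums with fewer clusters and order at least $\beta+1/2$, so they are $O(\eps^{\beta-1/2})$. In the remaining terms we decompose each $g_i$ by~\eqref{eq:reduce}. The products with a factor in $\cC^q$ are covered by ii). Of the others, those of degree two are even and can be dropped, and the rest are covered by~\eqref{eq:count}. The case $d=k$ occurs only if $\ip{g_i,q}\ne0$ for every $i$.
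\end{proof}

At order $1/2$ and for $k=1$ we need a finer statement. It is a form of the second order Boltzmann--Gibbs principle of Gon\c calves and Jara~\cite{GoJ}, in which the damping removes all quadratic terms except $q^2$.

\begin{lemma}\label{lem:BG}
Let $n\in\{q,e,p\}$ and $|\psi(y)|\lesssim\eps e^{-\eps|y|}$. Let $g$ be a centred function of the sites in $W$ such that
$$
\ip{g,q}=\ip{g,e}=\ip{g,p}=0,\qquad\partial^2_{\theta_q}\nu_\theta(g)|_{\theta=0}=0 .
$$
Then $\|g\sum_{y\notin W}\psi(y)n_y\|_{-1}\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
For any centred local $g$ let $N(g)$ be the $\limsup$ of this norm. By Lemma~\ref{lem:cluster}~ii) it does not depend on the choice of $W$, so $N$ is subadditive. It vanishes on $\cC$ by i) and on $\cP_3$ by iii).

Let $g$ be a monomial of degree two with factors $\alpha,\alpha'$, where $\alpha$ is orthogonal to $q$. By Lemma~\ref{lem:algebra}, $\alpha_0\in g'+\cP_2$ for some $g'\in\cC^q$. For large $\ell$, the function $g$ equals $\ell^{-1}\sum_{z=\ell+1}^{2\ell}g'\alpha'_z$ modulo $\cC+\cP_3$. Applying ii) to the three clusters $g',\alpha',n$ we get $N(g)\lesssim\ell^{-1/2}$. Thus $N(g)=0$.

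The functional $\partial^2_{\theta_q}\nu_\theta|_{\theta=0}$ also vanishes on $\cC$, on $\cP_3$ and on these monomials, but not on $q_0q_1$. By Lemma~\ref{lem:algebra}, the function $g$ of the statement is a sum of terms of these three kinds and of a multiple of $q_0q_1$. By assumption this multiple is zero.
\end{proof}

\section{The square root law for $\lambda\gg\gamma^2$}\label{sec:window}

We now interpolate between $Z$, on distances smaller than $1/\eps$, and $P$, on larger ones. Write $\bn=(e,p)$ and $\varphi=(\varphi_e,\varphi_p)$, where
$$
\varphi_e(y)=-\frac a2\sgn(y)\,e^{-\eps|y|},\qquad\varphi_p(y)=\frac a2\sqrt{\lambda_e/\lambda_p}\;e^{-\eps|y|}.
$$
Away from the origin $\varphi$ solves the damped sound equations
\begin{equation}\label{eq:ode}
v\varphi_e'=\lambda_p\varphi_p,\qquad v\varphi_p'=\lambda_e\varphi_e .
\end{equation}
Let $Q=\sum_{x,y}q_x\,\varphi(y-x)\cdot\bn_y$, and let $Q_I$ be the part of this sum with $x,y\in I$. The increment $\Delta$ under a jump in $I$ satisfies
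\begin{equation}\label{eq:increment}
\Delta Q=\Delta Q_I+\sum_{y\notin I}\sum_{x\in I}\big[\Delta q_x\;\varphi(y-x)\cdot\bn_y+q_y\,\varphi(x-y)\cdot\Delta\bn_x\big].
\end{equation}
Since $ae=m/\chi-1$, and since the jumps of $L$ preserve the totals, for these jumps we have
\begin{equation}\label{eq:inner}
\Delta(P+Q_I)=\Delta Z+O(\eps).
\end{equation}
The cubic current mentioned in the introduction is
$$
r_3=\frac{a^2\gamma_e}{4\chi}\;q_0q_1\sum_{y\ne0,1}\sgn(y)\,e^{-\eps|y-1/2|}\,q_y\in\cH .
$$
The Fourier transform of the kernel in this sum is $O(|\xi|/(\eps^2+\xi^2))$. Hence Lemma~\ref{lem:fourier} gives, with constants which depend only on $L$,
\begin{equation}\label{eq:r3}
\|r_3\|_{-1}^2\lesssim\gamma_e^2\int_\RR\frac{\xi^2\,\dd\xi}{(\eps^2+\xi^2)^2\sqrt{\lambda+\xi^2}}\lesssim\frac{\gamma_e^2}{\eps(\eps+\sqrt\lambda)} .
\end{equation}

\begin{lemma}\label{lem:master}
As $\lambda+\gamma\to0$, with $\lambda>0$ and $\gamma\ge0$,
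$$
D(\lambda,\gamma)=\DF+\Dc\sqrt{\lambda_e/\lambda_p}-\chi^{-1}\ip{r_3,Gr_3}+o(1).
$$
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. By Lemma~\ref{lem:fdt} there is $f\in\cD$ with $\|w+Lf\|_-\le\delta$ and $|\cE_L(Z+\Gamma_f)-\chi\DF|\le\delta$. Let $u=f+q_0\sum_y\varphi(y)\cdot\bn_y$, so that $\Gamma_u=\Gamma_f+Q$. The series converges in the graph norm of $L_\gamma$.

We first compute the energy in~\eqref{eq:identity}. For a jump of $L$, the conservation laws make the coefficients of the outer sum in~\eqref{eq:increment} $O(\eps e^{-\eps|y|})$. This sum is then $O(\eps^{1/2})$ in $L^2(\nu)$, and by~\eqref{eq:inner} $\cE_L(P+\Gamma_u)\to\cE_L(Z+\Gamma_f)$. For a jump of $K$,
$$
\Delta(P+\Gamma_u)=\sum_{y\notin I}q_y\,\varphi(-y)\cdot\Delta\Gamma_\bn+O(1)\quad\text{in }L^2(\nu).
$$
By reflection, $\Gamma_e$ and $\Gamma_p$ are $\cE_K$-orthogonal. Therefore
$$
\gamma\cE_K(P+\Gamma_u)+\lambda\ip{u,u}=\chi\sum_y\big(\lambda_e\varphi_e(y)^2+\lambda_p\varphi_p(y)^2\big)+o(1)=\chi\Dc\sqrt{\lambda_e/\lambda_p}+o(1).
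$$

Next we compute $r=(L_0+\gamma K_0)(P+\Gamma_u)-\lambda u$. Let $\mathbf j=(j_e,j_p)$ and $\mathbf s=(s_e,s_p)=K_0\Gamma_\bn$. A Taylor expansion in~\eqref{eq:increment} gives
$$
r=w+Lf+\sum_{y\notin I}\Big[-j_q\,\varphi'(y)\cdot\bn_y+q_y\big(\varphi'(-y)\cdot\mathbf j+\varphi(-y)\cdot(\gamma\mathbf s-\lambda\bn_0)\big)\Big]+\text{errors}.
$$
The errors are functions of a fixed interval of size $O(\eps)$, and terms $g\sum_{y\notin I}\psi(y)n_y$ with $|\psi(y)|\lesssim\eps^2e^{-\eps|y|}$. In all terms of the last form the mean of $g$ can be dropped, because $q,e,p$ are orthogonal to $\cD$. By Lemma~\ref{lem:cluster} the errors are $O(\eps^{1/2})$ in $\|\cdot\|_{-1}$.

Define
$$
\tilde j_e=j_e-vp_0,\quad\tilde j_p=j_p-\nu(j_p)-ve_0,\quad\tilde s_e=s_e+\kappa_ee_0,\quad\tilde s_p=s_p+\kappa_pp_0 .
$$
By~\eqref{eq:ode} the linear terms cancel, and the factor of $q_y$ above becomes $\varphi'(-y)\cdot\tilde{\mathbf j}+\gamma\varphi(-y)\cdot\tilde{\mathbf s}$. These four functions and $j_q$ are centred and orthogonal to $q,e,p$. This follows from the two symmetries, from the definition of $\kappa_e,\kappa_p$, and from $\ip{j_p,e}=\ip{j_e,p}=v$, which is a consequence of~\eqref{eq:potential}.

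To apply Lemma~\ref{lem:BG}, take $\theta=(\theta_q,0,0)$. By reflection $j_q,\tilde j_e,\tilde s_p$ have mean zero under $\nu_\theta$. By Lemma~\ref{lem:potential}, $\nu_\theta(\tilde j_p)$ is a smooth function of $\log\cosh\theta_q$. Its derivative at zero is $\ip{\tilde j_p,m}=0$, so it is $O(\theta_q^4)$. Finally $\nu_\theta(s_e)=0$ because $K_0$ is reversible for $\nu_\theta$. Hence, at $\theta=0$,
$$
\partial_{\theta_q}^2\nu_\theta(\tilde s_e)=\kappa_e\,\nu(eq^2)=\kappa_ea\chi,\qquad\partial_{\theta_q}^2\nu_\theta(q_0q_1)=2\chi^2 .
$$
So we may drop $j_q,\tilde j_e,\tilde j_p,\tilde s_p$, and replace $\tilde s_e$ by $\kappa_ea(2\chi)^{-1}q_0q_1$. What remains of the sum is $r_3$, up to errors of the two kinds above. We have shown that
$$
\limsup\|r-r_3\|_{-1}\le\delta .
$$

The gas $L^*$ has potential $-h$. It is therefore a fluid, with the same $v$ once $p$ is replaced by $-p$. This replacement does not change $r_3$. So the same construction gives $u^*$ with $\limsup\|r^*-r_3\|_{-1}\le\delta$.

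We insert all this in~\eqref{eq:identity}. The upper limits of $\|u\|_1$, $\|u^*\|_1$ and $\|r_3\|_{-1}$ are bounded uniformly in $\delta$. Since $Q$ contains no monomial of degree three, $\ip{u-u^*,r_3}=O(\gamma)$. By~\eqref{eq:res} the last two terms of~\eqref{eq:identity} add up to $-\ip{r_3,Gr_3}+O(\delta)+o(1)$. We conclude by letting $\delta\to0$.
\end{proof}

\begin{theorem}\label{th:window}
Let $L$ be a fluid and $K$ a noise for $L$. If $\lambda\to0$ and $\gamma^2/\lambda\to0$, then
$$
D(\lambda,\gamma)-\DF-\Dc\sqrt{\frac{\lambda+\gamma_e}{\lambda+\gamma_p}}\longrightarrow0 .
$$
In particular the undamped fluid has the finite diffusion constant $\DF+\Dc$.
\end{theorem}

\begin{proof}
By~\eqref{eq:res} and~\eqref{eq:r3}, $0\le\ip{r_3,Gr_3}\lesssim\gamma/\sqrt\lambda$. Apply Lemma~\ref{lem:master}.
\end{proof}

\section{Failure of the square root law for $\lambda\lesssim\gamma^2$}\label{sec:dc}

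We now show that the cubic term survives at lower frequencies. This also shows that the condition $\gamma^2/\lambda\to0$ in Theorem~\ref{th:window} is sharp.

\begin{lemma}\label{lem:cubic}
Fix $A>0$. For $\gamma$ small enough and $0<\lambda\le A\gamma^2$ we have $\ip{r_3,Gr_3}\gtrsim1$.
\end{lemma}

\begin{proof}
Choose a smooth function $\Psi$ on $\RR^3$ which is symmetric in its arguments, changes sign with them, and is invariant under common translations. We ask that it be compactly supported modulo these translations, and that
$$
\int_\RR\sgn(y)\,e^{-|y|}\,\Psi(0,0,y)\,\dd y\ne0 .
$$
A non-negative symmetric cut-off of $(x+y-2z)(y+z-2x)(z+x-2y)$ will do. With unrestricted sums, put
$$
F_3=\sum_{x,y,z}\Psi(\eps x,\eps y,\eps z)\,q_xq_yq_z,\qquad
F_4=3\eps\sum_{x,y,z,t}\partial_1\Psi(\eps x,\eps y,\eps z)\,q_xq_yq_z\;\varphi(t-x)\cdot\bn_t .
$$
Let $f\in\cH$ be the sum of the terms with $x=0$, so that $\Gamma_f=F_3+F_4$. For $y\ne0,1$ we have $\ip{q_0q_1q_y,f}=6\chi^3\Psi(0,0,\eps y)+O(\eps)$. Since $\gamma_e/\eps$ has a positive limit, a Riemann sum gives $|\ip{r_3,f}|\gtrsim1$. By~\eqref{eq:res} it is enough to prove that $\|(\lambda-L_\gamma)f\|_{-1}\lesssim1$.

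We expand $(L_0+\gamma K_0)(F_3+F_4)$ according to which indices fall in $I$. Each term is a fixed function $g$ of the sites in $I$, times a sum over $k$ outer indices. If its coefficients are $O(\eps^b)$ we give it the order $b-k/2$. The coefficients always decay exponentially on the scale $1/\eps$.

Consider first the centred part of each $g$. Where outer indices coincide, we split the resulting function of one site into its centred part and its mean. This produces cluster sums. It raises the order by at least $1/2$, except that taking the mean of a product of two charges leaves the order unchanged. By Lemma~\ref{lem:cluster}, the following terms are bounded: those of order at least $1$, those of order $1/2$ with an even cluster, and those of order $0$ with $g\in\cC$.

Expand the coefficients in the inner indices around $0$. The zeroth order term is a function of the totals in $I$, and is killed by $L_0$, unless both $x$ and $t$ are inner indices of $F_4$. We are left with the following terms.
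\begin{itemize}
\item In $L_0F_3$, one inner index gives $3\eps j_q\sum_{y,z\notin I}\partial_1\Psi(0,\eps y,\eps z)q_yq_z$ and a remainder of order $1$. Two inner indices give order $1/2$ with $g$ even. Three give order $1$.
\item In $L_0F_4$, one or three inner indices give order at least $1/2$. When the order is exactly $1/2$, the cluster containing $t$ is even. Two or four inner indices give order at least $1$, with one exception. By~\eqref{eq:inner}, the inner pair $x,t$ also gives $3\eps(w-j_q)\sum_{y,z\notin I}\partial_1\Psi(0,\eps y,\eps z)q_yq_z$.
\item In $\gamma K_0(F_3+F_4)$ all coefficients are $O(\eps^2)$, because $K$ conserves $q$. The order is at least $1$, except for the terms of $F_4$ with one inner index. These are like the terms of order $1/2$ in the previous case.
\end{itemize}
The two terms of order $0$ add up to a term with $g=w\in\cC$. So the centred parts are bounded.

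Consider now the means $\nu(g)$. They vanish unless $g$ is even, so the outer product is of the type $q$, $q\bn$ or $qqq$. The first type is orthogonal to $\cD$. The second has coefficients $O(\eps^2)$. Translating the index of $\bn$ to the origin, we get a cluster sum of order $1/2$ with an even cluster, and a local term of size $O(\eps)$. The third type occurs only when $t$ is the only inner index. Since $\nu(K_0\bn_t)=0$ and $\nu(j_e)=0$, its coefficient is
$$
3\eps\,\partial_1\Psi(\eps x,\eps y,\eps z)\big(\nu(j_p)\varphi_p'(-x)+O(\eps^2e^{-\eps|x|})\big),\qquad x,y,z\notin I .
$$
We sum it over common translations of $x,y,z$. The factor $\partial_1\Psi$ does not change, $\varphi_p'$ is antisymmetric and $O(\eps)$, and only a bounded number of translations is excluded. The result is $O(\eps^2)$ with two free indices, which has order $1$.

Finally $\lambda\lesssim\eps^2$. So $\lambda f$ has coefficients $O(\eps^2)$ with two free indices and $O(\eps^3)$ with three, and it is bounded in the same way.
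\end{proof}

\begin{theorem}\label{th:dc}
Let $L$ be a fluid, $K$ a noise for $L$, and $\rho=\gamma_e/\gamma_p$. For every $\gamma>0$ the limit $D_\gamma=\lim_{\lambda\to0}D(\lambda,\gamma)$ exists and is finite. There is a constant $C$, depending only on $L$, such that
$$
\DF+\Dc\sqrt\rho-C\rho\le\liminf_{\gamma\to0}D_\gamma\le\limsup_{\gamma\to0}D_\gamma<\DF+\Dc\sqrt\rho .
$$
In particular the diffusion constant is discontinuous at $\gamma=0$ whenever $\rho\le1$.
\end{theorem}

\begin{proof}
Fix $\gamma>0$ and view $L_\gamma$ as a gas conserving $q$. By reflection $J\in\cC^q$. By~\eqref{eq:potential} the potential of $L_\gamma$ then lies in $\cC^q$ as well. Lemma~\ref{lem:sector} with $L'=0$, together with~\eqref{eq:coercive}, shows that the form $-\ip{f',L_\gamma f}$ is bounded for the norm $\cE_\gamma(\Gamma_f)^{1/2}$. It is also coercive, and $J$ has finite dual norm. By the Lax--Milgram lemma there is a Cauchy sequence $u_k\in\cD$ with $J+L_\gamma u_k\to0$ in the dual norm. The same holds for $L_\gamma^*$. Letting $\lambda\to0$ and then $k\to\infty$ in~\eqref{eq:identity}, we find that $\chi D(\lambda,\gamma)$ converges to $\lim_k\cE_\gamma(P+\Gamma_{u_k})$.

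The error in Lemma~\ref{lem:master} is uniform in $\lambda\le\gamma^2$, and in this range $\lambda_e/\lambda_p\to\rho$. The strict upper bound follows from Lemma~\ref{lem:cubic}. The lower bound follows from~\eqref{eq:res} and~\eqref{eq:r3}, because $\gamma_e^2/\eps^2\le v^2\rho$. The last statement follows by comparison with Theorem~\ref{th:window}.
\end{proof}

\section{Momentum conserving noise}\label{sec:super}

If only the number of carriers relaxes, sound disappears and momentum no longer moves away from the charge. The argument of Landim, Quastel, Salmhofer and Yau~\cite{LQSY} for the exclusion process can then be adapted. The exponent predicted in~\cite{MVG} is $1/3$, and we obtain $1/4$. In this section constants may depend on $\gamma$.

\begin{theorem}\label{th:super}
Let $L$ be a fluid. Let $K$ be a gas conserving $q,p$, with $c=c^*$, such that $L+K$ is irreducible as a gas conserving $q,p$. Then for every $\gamma>0$ we have $D(\lambda,\gamma)\gtrsim\lambda^{-1/4}$ as $\lambda\to0$.
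\end{theorem}

\begin{proof}
Lemmas~\ref{lem:res} and~\ref{lem:fourier} hold without change. Lemma~\ref{lem:cluster}~i) holds with $\cC^{\{q,p\}}$ in place of $\cC$. Put $\eps=\lambda^{3/4}$ and $f=q_0\sum_ye^{-\eps|y|}p_y$. The current of $K$ has mean zero under $\nu_\theta$ when $\theta_m=0$. So by~\eqref{eq:carried},
$$
\ip{J,f}\longrightarrow\partial_{\theta_q}\partial_{\theta_p}\nu_\theta(j_q)|_{\theta=0}=v\sqrt{\Var m}\ne0 .
$$

Expand $L_\gamma f$ as in~\eqref{eq:increment}. We obtain two cluster sums of order $1/2$ with $k=1$, and a remainder of size $O(\eps)$ for $\ip{\cdot,\cdot}$. In these cluster sums $g_0$ is the centred current of $q$ or of $p$ for $L_\gamma$. By the two symmetries both currents are orthogonal to $q$ and $p$, so they lie in $\cC^{\{q,p\}}+\cP_2$ by Lemma~\ref{lem:algebra}. The first part contributes $O(\eps)$ to the square of $\|\cdot\|_{-1}$. By Lemma~\ref{lem:fourier} the second contributes $O(\eps\lambda^{-1/2})$. Hence
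$$
\|(\lambda-L_\gamma)f\|_{-1}^2\lesssim\lambda/\eps+\eps^2/\lambda+\eps\lambda^{-1/2}\lesssim\lambda^{1/4},
$$
and~\eqref{eq:res} gives $\ip{J,GJ}\gtrsim\lambda^{-1/4}$. Since $J+J^*\in\cC^{\{q,p\}}$, the norm $\|J+J^*\|_{-1}$ is bounded. By~\eqref{eq:GK} and~\eqref{eq:res},
$$
\chi D(\lambda,\gamma)\ge\ip{J,GJ}-\|J+J^*\|_{-1}\ip{J,GJ}^{1/2},
$$
and the theorem follows.
\end{proof}

\end{document}
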